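\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{defA}{Definition A}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\Gr}{\mathtt{Gr}}
\newcommand{\fC}{\mathfrak C}
\newcommand{\uc}{\underline c}
\newcommand{\ud}{\underline d}
\newcommand{\dc}{\binom{\ud}{\uc}}
\newcommand{\fdc}{\binom{f\ud}{f\uc}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calM}{\mathcal M}
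\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\calX}{\mathcal X}
\newcommand{\calY}{\mathcal Y}
\newcommand{\id}{\operatorname{id}}
\newcommand{\col}{\operatorname{Col}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ex}{\operatorname{Ex}^{\infty}}
\newcommand{\rlp}[1]{{#1}^\boxslash}

\title[The model structure on simplicial properads]{A direct construction of the model structure on simplicial properads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that simplicially-enriched (colored) properads and dioperads form model categories.
It does not use the model structures on simplicial props and simplicial categories, and it recovers both.
\end{abstract}

\subjclass[2010]{55P48, 18D20, 55U35, 18D50}
\keywords{Properads, dioperads, props, model categories, simplicial categories}

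\maketitle

Props, properads, and dioperads encode operations with several inputs and several outputs.
They differ in the graphs along which operations can be composed: arbitrary directed acyclic graphs for props, connected ones for properads, and simply connected ones for dioperads.
Hackney, Robertson, and Yau \cite{hry} constructed model structures on simplicial properads and simplicial dioperads, as part of their program on infinity properads.
The purpose of this note is to give an elementary proof of their theorem.

The operations with one input and one output in a simplicial prop, properad, or dioperad $\calP$ form a simplicial category $U\calP$, whose objects are the colors of $\calP$.
Let $\pi_0\calP$ be the category obtained by replacing each mapping space of $U\calP$ by its set of components.

\begin{defA}
A morphism $f\colon\calP\to\calQ$ is a \emph{local equivalence} (resp.\ a \emph{local fibration}) if
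\[
	f\colon \calP\dc\longrightarrow\calQ\fdc
\]
is a weak homotopy equivalence (resp.\ a Kan fibration) for all lists $\uc,\ud$ of colors of $\calP$.
A \emph{weak equivalence} is a local equivalence $f$ for which $\pi_0f$ is an equivalence of categories.
A \emph{fibration} is a local fibration $f$ for which $\pi_0f$ is an isofibration.\footnote{That is, for each color $c$ of $\calP$, every isomorphism with source $fc$ is the image of an isomorphism with source $c$.}
\end{defA}

\begin{mainthm}
Simplicial properads, simplicial dioperads, and simplicial props each form a cofibrantly generated model category whose weak equivalences and fibrations are those of Definition A.
\end{mainthm}

The difficulty in theorems of this kind is to show that freely adjoining an equivalent copy of a color does not change the homotopy types of the existing spaces of operations.
The proof in \cite{hry} inherits this from the model structure on props of Hackney and Robertson \cite{hr}, where it requires a long analysis of pushouts, and it also uses Bergner's theorem on simplicial categories \cite{bergner}.
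Caviglia \cite{caviglia} treats props in more general enriching categories, using the Interval Cofibrancy Theorem of Berger and Moerdijk \cite{bm}.
Yau \cite{yau} gives a general framework, which includes properads and builds on the homotopy theory of enriched categories.

Here the only model structure we assume is the one on simplicial sets.
We adjoin the new color together with an explicit finite witness that it is equivalent to the old one.
The effect on the old colors can then be written down: one attaches two sequences of cubes $a_n$ and $b_n$, and $b_{n+1}$ cancels $a_n$.
A single lifting lemma carries out this cancellation and also characterizes the fibrations.
No comparison between properads and props is needed, and we never have to prove that an interval is contractible or that its endomorphism monoid is cofibrant.

Several ingredients are borrowed.
The outer frame of the proof, with generating maps of two kinds, is that of \cite{bergner,cm,hr}.
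So is the attention to the endomorphisms of the old color, as in \cite{bergner,bm,caviglia}; their freeness in the case of categories goes back to Dwyer and Kan (see the discussion after \cite[Theorem 1.15]{bm}).
Witnessing an equivalence by separate left and right inverses is familiar from homotopy type theory, and Simpson uses an interval of this kind for Segal categories \cite[Chapter 20]{simpson}.
Lemma \ref{path} is Quillen's path object argument \cite[II.4]{quillen}, and Lemma \ref{cancel} is a form of the classical homotopy extension and lifting property.
What appears to be new is the pairing of cubes in Proposition \ref{pushout}.

Section \ref{section cgmc} lists the standard results we quote.
Section \ref{section graphs} fixes notation and contains the only argument about graphs.
The lifting lemmas are proved in section \ref{section local} and applied to the new color in section \ref{section color}.
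Section \ref{section model} deduces the main theorem.

\section{Cofibrantly generated model categories}\label{section cgmc}

For a set of maps $J$, let $\rlp J$ be the class of maps with the right lifting property against $J$, and let $J\text{-cell}$ be the class of transfinite composites of pushouts of maps in $J$.
We use the following case of the recognition theorem \cite[2.1.19]{hovey}.\footnote{The smallness hypotheses of the general statement hold by local presentability, and maps in $J\text{-cell}$ are $I$-cofibrations because $\rlp I\subset\rlp J$.}

\begin{theorem}\label{recognition}
Let $\bM$ be a locally presentable category, $\calW$ a subcategory containing all objects, and $I,J$ sets of maps.
Suppose that
\begin{enumerate}[label=\textup{(\Roman*)},ref=\Roman*]
	\item\label{R1} $\calW$ has the two out of three property and is closed under retracts;
	\item\label{R2} $\rlp I=\calW\cap\rlp J$; and
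	\item\label{R3} $J\text{-cell}\subset\calW$.
\end{enumerate}
Then $\bM$ has a cofibrantly generated model structure with weak equivalences $\calW$, fibrations $\rlp J$, generating cofibrations $I$, and generating acyclic cofibrations $J$.
\end{theorem}

We also use the following textbook facts about simplicial sets \cite{gj}.
\begin{enumerate}[label=(S\arabic*),ref=S\arabic*]
	\item\label{S1} If $K'\subset K$ and $X\to Y$ is a Kan fibration, then $X^K\to X^{K'}\times_{Y^{K'}}Y^K$ is a Kan fibration.
	\item\label{S2} A map between Kan fibrations which is a weak equivalence on total spaces and on bases is a weak equivalence on fibers.
	\item\label{S3} The functor $\Ex$ preserves finite products, takes values in Kan complexes, and comes with a natural weak equivalence $X\to\Ex X$.
	\item\label{S4} Weak equivalences are closed under filtered colimits.
\end{enumerate}

\section{Graphs and generalized props}\label{section graphs}

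Our conventions are those of \cite{yj} and \cite[\S2]{hry}.
A \emph{graph} is finite and directed, has no directed cycles, and may have legs.
The inputs and outputs of the graph, and those of each vertex, are ordered.
Edges meeting no vertex are allowed, and they account for identities.
Throughout, $\Gr$ is the class of all graphs, of connected graphs, or of simply connected graphs.

A \emph{$\Gr$-prop} $P$ has a set of colors $\col(P)$ and a set of operations $P\dc$ for each \emph{biprofile}, that is, each pair of lists of colors.
A graph in $\Gr$ is \emph{$P$-labelled} if its edges are colored and each vertex carries an operation with the matching biprofile.
Each isomorphism class of $P$-labelled graphs has a composite in $P$, and composition is unital and associative with respect to graph substitution.
Thus the operations of a free $\Gr$-prop are the isomorphism classes of graphs labelled by generators.
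The three choices of $\Gr$ give props, properads, and dioperads.

A \emph{simplicial $\Gr$-prop} $\calP$ is a simplicial object $[k]\mapsto\calP_k$ in $\Gr$-props with a constant set of colors.
Let $\bN$ be the category of these, where morphisms may change colors.
We abbreviate $\calP\binom dc$ to $\calP(c,d)$, and we do not distinguish a vertex of a simplicial set from its degeneracies.

The category $\bN$ is defined by a finite limit theory, with one sort for the colors and one for the $k$-simplices of operations of each arity.
It is therefore locally finitely presentable, its filtered colimits are computed on underlying sets, and its objects may be specified by generators and relations \cite[Chapter 3]{ar}.
The functors $\calP\mapsto\col(\calP)$ and $\calP\mapsto\calP_k$ preserve colimits, since they have right adjoints.
(For the first, make every entry a point. For the second, apply $X\mapsto\Hom(\Delta[\bullet]_k,X)$ to each entry.)
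In particular, a presentation of $\calP$ can be read one simplicial degree at a time.

Let $P$ be a $\Gr$-prop with colors $\fC$, let $y\notin\fC$, and let $S$ be a set of arrows with sources and targets in $\fC\cup\{y\}$.
Write $P\langle y,S\rangle$ for the result of freely adjoining the color $y$ and the unary operations $S$, and write $P\langle S\rangle$ when no color is adjoined.
The full subobject on the colors $\fC$ is denoted by $(-)|_{\fC}$.

\begin{lemma}\label{words}
Let $\Lambda$ be the set of nonempty composable words in $S$ whose source and target lie in $\fC$ and whose intermediate colors, if any, all equal $y$.
Then the canonical map $P\langle\Lambda\rangle\to P\langle y,S\rangle|_{\fC}$ is an isomorphism.
\end{lemma}

\begin{proof}
The operations of $P\langle y,S\rangle$ are the graphs labelled by $P$ and $S$, modulo the equivalence relation generated by the following move: a vertex labelled by the composite of a $P$-labelled graph $H$ may be replaced by $H$.
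Indeed, this relation is compatible with substitution, and a map out of the free $\Gr$-prop on $P\amalg S$ respects it exactly when its restriction to $P$ preserves composition.
The same description applies to $P\langle\Lambda\rangle$.

Consider a graph labelled by $P$ and $S$ whose legs have colors in $\fC$.
An edge of color $y$ must be internal, and both of its ends are unary vertices labelled by $S$.
As there are no directed cycles, these edges form linear strings.
Contracting each maximal string to a vertex produces a graph labelled by $P$ and $\Lambda$.
This is a bijection, whose inverse spells out each word of $\Lambda$, and it does not affect connectedness or simple connectedness.
It leaves the $P$-labelled vertices alone and commutes with substitution into them, so the moves on the two sides correspond.
\end{proof}

\section{Local equivalences and liftings}\label{section local}

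Let $\calW\subset\bN$ be the subcategory of weak equivalences.
A local equivalence $f$ lies in $\calW$ as soon as $\pi_0f$ is essentially surjective, since $\pi_0f$ is automatically fully faithful.

Call a vertex of $\calP(c,d)$ an \emph{equivalence} if its class in $\pi_0\calP$ is invertible.
Any simplicial functor from $U\calP$ or $(U\calP)^{\mathrm{op}}$ to $\sSet$ takes equivalences to weak equivalences, because vertices in the same component induce the same map in the homotopy category.

\begin{lemma}\label{closure}
The class $\calW$ has the two out of three property, and it is closed under retracts and transfinite composition.
\end{lemma}

\begin{proof}
Retracts are checked entrywise and on $\pi_0$.
For a transfinite composite, argue by induction: at a limit stage, each color comes from an earlier stage and each entry is a filtered colimit, so \eqref{S4} applies.

The only case of two out of three that is not immediate is the following (compare \cite[\S3]{hry}).
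Given $f\colon\calP\to\calQ$ and $g\colon\calQ\to\calR$ with $f,gf\in\calW$, we must show that $g$ is a local equivalence.
It is a weak equivalence at each biprofile in the image of $f$.
If we let one color of a biprofile vary, then $g$ is a natural transformation of simplicial functors on $U\calQ$ or its opposite.
So $g$ remains a weak equivalence when one color is replaced by an equivalent one.
Every biprofile of $\calQ$ is reached from the image of $f$ by finitely many such replacements.
\end{proof}

\begin{lemma}\label{path}
If $j\colon\calP\to\calQ$ is bijective on colors and has the left lifting property against all local fibrations, then $j\in\calW$.
\end{lemma}

\begin{proof}
Identify the two sets of colors.
Functors preserving finite products can be applied entrywise, so we may form
\[
	\calM=\Ex\calP\times_{\Ex\calQ}(\Ex\calQ)^{\Delta[1]},
\]
with the same colors, using evaluation at $0$.
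Entrywise this is the mapping path space of a map of Kan complexes.
Hence in the square
\[ \begin{tikzcd}
\calP \rar \dar[swap]{j} & \calM \dar{q} \\
\calQ \rar \arrow[dotted]{ur}{h} & \Ex\calQ
\end{tikzcd} \]
the top map, given by constant paths, is a local equivalence, and the evaluation $q$ at $1$ is a local fibration.
Choose a lift $h$.
Both $hj$ and $qh$ are local equivalences, so each entry of $h$ is invertible in the homotopy category.
The same then holds for $j$.
\end{proof}

\subsection{Expansions}

A \emph{segment} is a simplicial set $L$ made by gluing finitely many copies of $\Delta[1]$, at least one, end to end with arbitrary orientations.
Its two end vertices are called $0$ and $1$, and $L_k^\circ$ denotes the set of $k$-simplices other than $0$ and $1$.
A map $\gamma\colon L\to X$ is a \emph{path} from $\gamma(0)$ to $\gamma(1)$.

The next definition is modelled on Whitehead's elementary expansions.
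It adjoins a cell $a$, together with a homotopy from $a\circ e$ to something already present.

\begin{definition}\label{expansion}
Let $c,d,z$ be colors of $\calR\in\bN$ and let $e$ be a vertex of $\calR(c,d)$.
Suppose we are given a segment $L$, an inclusion $K'\subset K$, and maps
\[
	a'\colon K'\to\calR(d,z),\qquad b'\colon (K'\times L)\cup(K\times\{1\})\to\calR(c,z)
\]
with $b'(-,0)=a'\circ e$ on $K'$.
The associated \emph{expansion along $e$} is the map $\calR\to\calR'$ which freely adjoins extensions
\[
	a\colon K\to\calR'(d,z),\qquad b\colon K\times L\to\calR'(c,z)
\]
of $a'$ and $b'$, subject to $b(-,0)=a\circ e$.
\end{definition}

In degree $k$ the relations simply eliminate some of the generators, leaving
\begin{equation}\label{degreewise}
	\calR'_k=\calR_k\big\langle a(\sigma),\ b(\sigma,t) \;:\; \sigma\in K_k\setminus K'_k,\ t\in L_k^\circ\big\rangle.
\end{equation}

\begin{lemma}\label{cancel}
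Consider a commutative square
\[ \begin{tikzcd}
\calR \rar{\varphi} \dar & \calX \dar{p} \\
\calR' \rar[swap]{\psi} \arrow[dotted]{ur} & \calY
\end{tikzcd} \]
in which $\calR\to\calR'$ is an expansion along $e$ and $p$ is a local fibration.
If $\varphi(e)$ is an equivalence, then a lift exists.
\end{lemma}

\begin{proof}
For each color $s$ of $\calX$, put
\[
	T(s)=\calX(s,\varphi z)^K,\qquad
	B(s)=\calX(s,\varphi z)^{K'}\times_{\calY(ps,\psi z)^{K'}}\calY(ps,\psi z)^K.
\]
These are simplicial functors on $(U\calX)^{\mathrm{op}}$, and the natural map $\pi\colon T(s)\to B(s)$ is a Kan fibration by \eqref{S1}.
Precomposition with $\varphi(e)$ thus gives a square
\[ \begin{tikzcd}
T(\varphi d) \rar{e^*} \dar[swap]{\pi} & T(\varphi c) \dar{\pi} \\
B(\varphi d) \rar{e^*} & B(\varphi c)
\end{tikzcd} \]
whose horizontal maps are weak equivalences.
The lifting problem provides a vertex $\bar a=(\varphi a',\psi a)$ of $B(\varphi d)$, a vertex $\tau=\varphi b'(-,1)$ of $T(\varphi c)$, and a path
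\[
	\gamma=(\varphi b'|_{K'\times L},\psi b)\colon L\to B(\varphi c)
\]
from $e^*\bar a$ to $\pi\tau$.
By Definition \ref{expansion}, a solution consists of a vertex $\tilde a$ over $\bar a$ and a path over $\gamma$ from $e^*\tilde a$ to $\tau$.

Let $F$ be the fiber of $\pi$ over $e^*\bar a$, and let $\Gamma$ be the simplicial set of paths over $\gamma$ which end at $\tau$.
Since $\{1\}\subset L$ is anodyne, $\Gamma$ is nonempty.
By \eqref{S1} for $\{0,1\}\subset L$, evaluation at $0$ is a Kan fibration $\Gamma\to F$.
Its image therefore contains a whole component of $F$.
By \eqref{S2}, that component contains $e^*\tilde a$ for some vertex $\tilde a$ over $\bar a$, and any vertex of $\Gamma$ over $e^*\tilde a$ is the required path.
\end{proof}

\section{Adjoining an equivalent color}\label{section color}

\begin{definition}\label{interval}
Let $\calI\in\bN$ be free on one color $x$.
For a segment $L$, let $\calE_L\in\bN$ be freely generated by two colors $x,y$, three vertices
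\[
	x\xrightarrow{\ u\ }y\xrightarrow{\ v\ }x\xrightarrow{\ w\ }y,
\]
a path $\alpha\colon L\to\calE_L(x,x)$ from $vu$ to $\id_x$, and a path $\beta\colon L\to\calE_L(y,y)$ from $wv$ to $\id_y$.
Let $j_L\colon\calI\to\calE_L$ be the map sending $x$ to $x$.
\end{definition}

In $\pi_0\calE_L$ the arrow $v$ has a left inverse and a right inverse, so $u$, $v$, and $w$ are equivalences.

\begin{proposition}\label{fibrations}
A local fibration $p\colon\calX\to\calY$ is a fibration if and only if it has the right lifting property against every $j_L$.
\end{proposition}

\begin{proof}
Suppose that $p$ is a fibration, and that we are given $\psi\colon\calE_L\to\calY$ and a color $c$ over $\psi(x)$.
Lift the class of $\psi(u)$ to an isomorphism out of $c$ in $\pi_0\calX$.
Since $p$ is a local fibration, this isomorphism has a representative $\tilde u$ with $p(\tilde u)=\psi(u)$.
Now $\calE_L$ is built from the free object on $u\colon x\to y$ by two expansions with $K=\Delta[0]$ and $K'=\varnothing$.
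The first is along $u$ and adjoins $(v,\alpha)$; the second is along $v$ and adjoins $(w,\beta)$.
Lemma \ref{cancel} lifts $(v,\alpha)$.
The lift of $v$ is inverse to $\tilde u$ in $\pi_0\calX$, so Lemma \ref{cancel} applies again and lifts $(w,\beta)$.

Conversely, let $g$ be an equivalence in $\calY$ with source $pc$, and let $g'$ represent its inverse.
Choose paths from $g'g$ and from $gg'$ to the identities.
After padding with degenerate edges, we may assume that they are defined on the same segment $L$.
This gives a map $\calE_L\to\calY$ with $u,w\mapsto g$ and $v\mapsto g'$.
A lift with $x\mapsto c$ sends $u$ to an equivalence over $g$.
\end{proof}

\begin{proposition}\label{pushout}
Every pushout $\calP\to\calP'$ of $j_L$ is a weak equivalence.
\end{proposition}

\begin{proof}
Put $\fC=\col(\calP)$, and keep the names of Definition \ref{interval} for the images of the generators in $\calP'$.
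The only new color is $y$, and it is equivalent to $x\in\fC$.
So it suffices to show that the map from $\calP$ to $\calQ=\calP'|_{\fC}$ is a local equivalence.

For $n\geq0$, define $a_n,b_n\colon L^n\to\calQ(x,x)$ by
\[
	a_n(t_1,\dots,t_n)=v\,\beta(t_1)\cdots\beta(t_n)\,w,\qquad
	b_n(t_1,\dots,t_n)=v\,\beta(t_1)\cdots\beta(t_n)\,u.
\]
In degree $k$ we have $\calP'_k=\calP_k\langle y,S\rangle$, where $S$ consists of $u,v,w$ and the $\alpha(t),\beta(t)$ with $t\in L_k^\circ$.
By Lemma \ref{words}, $\calQ_k$ is freely generated over $\calP_k$ by the operations
\begin{equation}\label{generators}
	\alpha(t),\quad a_n(t_1,\dots,t_n),\quad b_n(t_1,\dots,t_n)
	\qquad(n\geq0,\ \ t,t_i\in L_k^\circ).
\end{equation}
The remaining values of these maps are determined by $\alpha(0)=b_0$, $\alpha(1)=\id_x$, and the following formulas, in which $h$ stands for $a$ or $b$:
\begin{equation}\label{faces}
	h_n(t_1,\dots,t_n)=
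	\begin{cases}
		h_{n-1}(t_1,\dots,t_{i-1},t_{i+1},\dots,t_n) & \text{if } t_i=1,\\
		a_{i-1}(t_1,\dots,t_{i-1})\circ h_{n-i}(t_{i+1},\dots,t_n) & \text{if } t_i=0.
	\end{cases}
\end{equation}
These hold because $\beta(1)=\id_y$ and $\beta(0)=wv$.

For $n\geq0$, let $\calQ^n\subset\calQ$ be the subobject generated by $\calP$ and the images of
\[
	\alpha,\quad a_0,\dots,a_{n-1},\quad b_0,\dots,b_n.
\]
By \eqref{faces} and induction, $\calQ^n_k$ is generated over $\calP_k$ by those operations in \eqref{generators} which belong to these families.
It is free on them, since sending the other generators to $\id_x$ retracts $\calQ_k$ onto the free object.
We claim that each map in
\[
	\calP\to\calQ^0\to\calQ^1\to\calQ^2\to\cdots
\]
is an expansion along an equivalence.

The first is the expansion along $\id_x$ with $K=\Delta[0]$, $K'=\varnothing$, and $(a,b)=(b_0,\alpha)$.
For $\calQ^n\to\calQ^{n+1}$, take $K=L^n$, and let $K'$ consist of the simplices with some coordinate equal to $0$ or $1$.
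By \eqref{faces}, $a_n$ carries $K'$ into $\calQ^n$, and $b_{n+1}$ carries $(K'\times L)\cup(K\times\{1\})$ into $\calQ^n$.
On the remaining face, \eqref{faces} reads
\[
	b_{n+1}(-,0)=a_n\circ b_0.
\]
These restrictions of $a_n$ and $b_{n+1}$ therefore define an expansion of $\calQ^n$ along $b_0$, which maps to $\calQ^{n+1}$ by $(a,b)\mapsto(a_n,b_{n+1})$.
This map is an isomorphism, because in each degree it matches the free generators \eqref{degreewise} with those of $\calQ^{n+1}_k$ over $\calQ^n_k$.
Finally, $b_0$ is an equivalence in $\calQ^n$, since $\alpha$ joins it to $\id_x$.
This proves the claim.

By Lemma \ref{cancel}, each map in the sequence has the left lifting property against all local fibrations.
So does the composite $\calP\to\bigcup_n\calQ^n=\calQ$, which is then a weak equivalence by Lemma \ref{path}.
\end{proof}

\section{The model structure on simplicial properads}\label{section model}

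As in \cite{hr,hry}, let $\calG_{n,m}[K]\in\bN$ be freely generated by $n+m$ colors and a map from the simplicial set $K$ to the entry with these $n$ inputs and $m$ outputs.
A morphism $f\colon\calP\to\calQ$ has the right lifting property against $\calG_{n,m}[K']\to\calG_{n,m}[K]$ for all $n,m$ exactly when each $\calP\dc\to\calQ\fdc$ has it against $K'\to K$.

\begin{definition}\label{IJ}
Writing $\varnothing$ for the initial object of $\bN$, define two sets of maps.
\begin{itemize}
	\item $I$ consists of $\varnothing\to\calI$ and the maps $\calG_{n,m}[\partial\Delta[q]]\to\calG_{n,m}[\Delta[q]]$ for $n,m,q\geq0$.
	\item $J$ consists of the maps $j_L$ for all segments $L$, and the maps $\calG_{n,m}[\Lambda[i,q]]\to\calG_{n,m}[\Delta[q]]$ for $n,m\geq0$ and all horns $\Lambda[i,q]\subset\Delta[q]$.
\end{itemize}
\end{definition}

The main theorem is the following statement, for the three choices of $\Gr$.

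\begin{theorem}\label{model}
The category $\bN$ has a model structure with the weak equivalences and fibrations of Definition A.
It is cofibrantly generated by $I$ and $J$.
\end{theorem}

\begin{proof}
By Proposition \ref{fibrations}, $\rlp J$ is the class of fibrations.
We check the hypotheses of Theorem \ref{recognition}.
Condition \eqref{R1} is part of Lemma \ref{closure}.

A map $f$ lies in $\rlp I$ if and only if it is a local equivalence, a local fibration, and surjective on colors.
For a local equivalence $f$, the functor $\pi_0f$ is fully faithful, and a fully faithful functor is surjective on objects if and only if it is an essentially surjective isofibration.
This gives \eqref{R2}.

A pushout of $\calG_{n,m}[\Lambda[i,q]]\to\calG_{n,m}[\Delta[q]]$ is bijective on colors and has the left lifting property against local fibrations, so it lies in $\calW$ by Lemma \ref{path}.
A pushout of $j_L$ lies in $\calW$ by Proposition \ref{pushout}.
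Since $\calW$ is closed under transfinite composition by Lemma \ref{closure}, condition \eqref{R3} follows.
\end{proof}

\begin{remark}
The same proof works when $\Gr$ is the class of rooted trees or of linear graphs, provided that one uses only the arities $(n,m)$ which occur in $\Gr$.
It then gives the model structure on simplicial operads of Cisinski--Moerdijk \cite{cm} and Robertson \cite{robertson}, and Bergner's model structure on simplicial categories \cite{bergner}.
It does not apply as it stands to wheeled properads, for which a directed cycle of color $y$ would invalidate Lemma \ref{words}.
\end{remark}

\end{document}
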